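\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Bor}{\operatorname{Bor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HB}{H_{\mathrm{B}}}
\newcommand{\Hgen}{H_{\mathrm{gen}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
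\numberwithin{equation}{section}

\begin{document}

\title[The Dixmier-Douady class of a separable $C^*$-algebra]
{The Dixmier-Douady class of a\\ separable $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We attach to every separable $C^*$-algebra $A$ a Dixmier-Douady class
$\delta(A)$ in the third integral Borel cohomology group of its
spectrum, and prove that it vanishes exactly when $A$ is of type~I. We
compute the Borel cohomology of the spectrum, modulo sets that are
meagre over each primitive ideal, in all positive degrees and with all
countable coefficients. If $A$ is simple and not elementary, it is the
cohomology of the Eilenberg-Mac\,Lane space $K(\ZZ,3)$, and $\delta(A)$
generates $H^3(\widehat A,\ZZ)\cong\ZZ$. As a consequence, $A$ is of
type~I if and only if the unitaries intertwining its equivalent
irreducible representations can be chosen to form a Borel cocycle.
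\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a continuous-trace $C^*$-algebra $A$ carries a canonical
class in $H^3(\widehat A,\ZZ)$, which Dixmier and Douady showed to be a
complete invariant for Morita equivalence over $\widehat A$ \cite{DD}.
An Huef, Kumjian and Sims extended both the class and the classification
to Fell algebras \cite{AKS}. The spectrum is then only locally
Hausdorff, and they study it through an equivalence relation on a space
of pure states. All these algebras are of type~I. Beyond type~I the
topology of the spectrum is of little use, being indiscrete for a simple
algebra, and by Glimm's theorem \cite{Glimm} its Borel sets do not
contain a countable separating family. We show here that the spectrum of
an arbitrary separable $C^*$-algebra nevertheless has a cohomology that
can be computed, and a Dixmier-Douady class, and that this class is
precisely the obstruction to being of type~I.

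Let $R(A)$ be unitary equivalence on the pure state space $P(A)$, so
that $\widehat A=P(A)/R(A)$. The matrix coefficients of pairs of unit
vectors in irreducible representations form a groupoid $\Gamma(A)$, and
there is a central extension
\[
P(A)\times\TT\to\Gamma(A)\to R(A).
\]
This is Renault's dual groupoid \cite{Renault}. The twists of Kumjian
\cite{Kumjian}, from which the invariant of \cite{AKS} is built, are
obtained from it by restriction when $A$ is a Fell algebra
(Remark~\ref{rmk:fell}). We study the extension using Borel cochains on
$R(A)$. This gives a Morita invariant $\delta(A)$ in a group
$\HB^3(\widehat A,\ZZ)$.

To compute, we discard the saturated Borel subsets of $P(A)$ that are
meagre in every fibre of $P(A)\to\Prim A$, and write $H^n(\widehat A,M)$
for the resulting cohomology. For simple $A$ we are just discarding
saturated meagre sets. Let $\Prim_\infty A$ be the set of primitive
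ideals with antiliminary quotient. Our main result,
Theorem~\ref{thm:main}, says that for every separable $A$, every
countable abelian group $M$ and every $n\ge1$,
\[
H^n(\widehat A,M)\cong
\{\text{Borel functions }\Prim_\infty A\to H^n(K(\ZZ,3),M)\}.
\]
Under this isomorphism $\delta(A)$ is the constant function $1$. So, as
far as cohomology can tell, each fibre of $\widehat A\to\Prim A$ is
either a point or a copy of $K(\ZZ,3)$, the classifying space for the
classical invariant, and in the second case $\delta(A)$ is the universal
class. The second case describes the spectrum of every simple
non-elementary algebra, nuclear or not, and the generic part of the
unitary dual of a free group (Corollary~\ref{cor:primitive}).

We deduce new equivalent conditions in Glimm's theorem
(Theorem~\ref{thm:typeI}). The algebra $A$ is of type~I if and only if
$\delta(A)$ has finite order, if and only if $\HB^3(\widehat A,\ZZ)=0$,
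and if and only if there is a Borel choice of intertwiners between
equivalent irreducible representations that respects composition. We
also find that for a simple algebra the class $\delta(A)$, although it is
defined from phases of vectors, is determined up to sign by the
equivalence relation and the ideal of meagre sets. This gives a degree
for isomorphisms between spectra, and it distinguishes a spectrum from a
product of two spectra and from quotients such as $\RR^\NN/\ell^2$
(Corollary~\ref{cor:degree}).

The proof rests on a vanishing theorem (Proposition~\ref{prop:vanish}):
an invariant Borel cocycle is a coboundary as soon as it is generically
constant on an invariant family of acyclic open sets. A Borel cochain on
$\Gamma(A)$ is a function of a pure state of a matrix algebra over $A$,
so by the Baire category theorem it is generically constant on a convex
weak$^*$-open set. Glimm's lemma shows that, in a representation without
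compact operators, the vectors whose states lie in such a set form an
acyclic space. Hence $\Gamma(A)$ has no cohomology in positive degrees
over $\Prim_\infty A$. Dividing by the isotropy group $\TT$ then
produces $K(\ZZ,3)$.

Earlier work on spectra beyond type~I has concentrated on their
complexity. Kerr, Li and Pichot \cite{KLP} and Farah \cite{Farah} used
Hjorth's theory of turbulence \cite{Hjorth} to rule out classification
by countable structures. Lupini \cite{Lupini} has recently shown that
the spectra of all separable nuclear algebras that are not of type~I are
isomorphic by maps with Borel lifts, and that this fails for exact
algebras. Cohomology of equivalence relations goes back to \cite{FM}.
Its purely Borel form, together with Borel fillings of cycles, is used
in \cite{BILV}, and other higher-dimensional obstructions to
category-preserving maps appear in \cite{KP}. For locally compact
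groups, the agreement of measurable cohomology with that of the
classifying space is due to Wigner \cite{Wigner} and to Austin and Moore
\cite{AM}; our Corollary~\ref{cor:R} is a parametrised case of it. On
the topological side, Spiegel and Pflaum proved that $P(A)$ is weakly
contractible for simple non-elementary algebras of real rank zero
\cite{SP}, and $K(\ZZ,3)$ occurs in a classifying space for matrix
product states \cite{MPS}. Those results suggest the answer found here,
but we do not use them. To our knowledge, neither the Borel cohomology
of a spectrum nor the nontriviality of $\Gamma(A)$ as a Borel extension
has been determined before.

Our results describe spectra and do not classify algebras. The class
$\delta(A)$ is zero for all Fell algebras, so it complements the
invariant of \cite{AKS} and does not refine it. One question about real
coefficients is left open in Remark~\ref{rmk:real}.

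\section{Preliminaries}\label{sec:prelim}

All $C^*$-algebras are separable. Unless we say otherwise, $M$ is a
countable abelian group. We write $\Bor(Z,M)$ for the group of Borel
functions $Z\to M$. As a coefficient group $\TT$ is $\RR/\ZZ$, and
$e(t)=e^{2\pi it}$.

We use the following facts about a standard Borel space $Z$, a Polish
space $T$ and a Borel set $D\subset Z\times T$ with sections $D_z$.
\begin{itemize}
\item[(B1)] If $q:Z\to Z'$ is a Borel surjection onto a standard Borel
space, then a function $f$ on $Z'$ is Borel whenever $f\circ q$ is. A
map between standard Borel spaces with Borel graph is Borel
\cite[14.11, 14.12]{Kechris}.
\item[(B2)] The set $\{z:D_z\text{ is meagre}\}$ is Borel. If $Z$ is
Polish, it is comeagre if and only if $D$ is meagre
\cite[16.1, 8.41]{Kechris}.
\item[(B3)] If no $D_z$ is meagre, there is a Borel map $f$ with
$f(z)\in D_z$ for all $z$ \cite[18.6]{Kechris}.
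\item[(B4)] If every $D_z$ is open, then $D$ is a countable union of sets
$B\times U$ with $B$ Borel and $U$ open \cite[28.7]{Kechris}.
\end{itemize}
Also, if $q$ is a continuous open surjection of Polish spaces, then a
Borel set is meagre if and only if its preimage under $q$ is.

A \emph{Borel simplicial set} $X$ is a simplicial set in which the $X_n$
are standard Borel spaces and the structure maps are Borel. We write
$\HB^n(X,M)$ for the cohomology of the complex $\Bor(X_\bullet,M)$. Maps
joined by a Borel simplicial homotopy induce the same map on $\HB^*$.
A cochain is \emph{normalised} if it vanishes on degenerate simplices.

If $E$ is a Borel equivalence relation on $Z$, its $n$-simplices are the
$(n+1)$-tuples of equivalent points, and we write $\HB^n(Z/E,M)$ for
their cohomology. A map of quotients that has a Borel lift acts on these
groups, because any two lifts are simplicially homotopic. If $Z$ is
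Polish, we set
\[
\Hgen^n(Z/E,M)=\varinjlim_N\HB^n((Z\setminus N)/E,M),
\]
where $N$ runs over the saturated meagre Borel sets. The same
definitions apply with coefficients in $\RR$ or $\TT$.

Let $A$ be a $C^*$-algebra. The space $P(A)$ is Polish in the weak$^*$
topology. So is the space $\Irr(A)$ of irreducible representations on the
standard Hilbert spaces of dimensions $1,2,\dots,\infty$, with pointwise
strong convergence \cite[\S3.7]{Dix}. For a nonzero vector $\xi$ in a
representation, $\omega_\xi$ is the state defined by $\xi/\|\xi\|$. Fix
a dense sequence $(a_j)$ in $\widetilde A$ with $a_1=1$. Applying the
Gram-Schmidt process to the vectors $\pi(a_j)\xi$ gives a Borel choice
$\phi\mapsto(\pi_\phi,\xi_\phi)$ of GNS representations in $\Irr(A)$.
Pure states $\phi,\psi$ are equivalent if and only if
$\|\phi\circ\Ad u-\psi\|\le1$ for some $u$ in a fixed countable dense
set of unitaries of $\widetilde A$. So $R(A)$ is Borel.

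The space $\Prim A$ is standard Borel \cite{Effros}, and the map
$\kappa:P(A)\to\Prim A$, $\phi\mapsto\ker\pi_\phi$, is a continuous open
surjection \cite[3.4.11]{Dix}. Since $\phi\mapsto\|\pi_\phi(a)\|$ is
lower semicontinuous, each fibre $P(A)_J=\kappa^{-1}(J)$ is a $G_\delta$
set, and so is Polish. A primitive ideal $J$ lies in $\Prim_\infty A$
exactly when the irreducible representations with kernel $J$ contain no
nonzero compact operators. Otherwise $P(A)_J$ is a single equivalence
class. The algebra $A$ is of type~I if and only if $\Prim_\infty A$ is
empty \cite[4.1.10, 9.1]{Dix}.

\begin{defn}
A saturated Borel set $N\subset P(A)$ is \emph{thin} if $N\cap P(A)_J$ is
meagre in $P(A)_J$ for every $J\in\Prim A$. We define
\[
H^n(\widehat A,M)=\varinjlim_{N\text{ thin}}
\HB^n\big((P(A)\setminus N)/R(A),M\big).
\]
\end{defn}

Every thin set is contained in $\kappa^{-1}(\Prim_\infty A)$.

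\begin{lemma}\label{lem:basic}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item The set $\Prim_\infty A$ is Borel. On the complement of
$\kappa^{-1}(\Prim_\infty A)$ there is a Borel map $s$, constant on
equivalence classes, with $s(\phi)$ equivalent to $\phi$.
\item If $D\subset P(A)$ is Borel, then so is the set of $J$ for which
$D\cap P(A)_J$ is not meagre in $P(A)_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(h_l)$ be dense in $A^+$ and put $b_l=(h_l-\frac12)_+$. If an
irreducible $\pi$ contains the compact operators in its range, then some
$\pi(h_l)$ is within $\frac14$ of a rank-one projection, and $\pi(b_l)$
has rank one. Now $\pi(b_l)$ has rank one exactly when $b_l\notin\ker\pi$
and $b_lAb_l$ is commutative modulo $\ker\pi$. This is a locally closed
condition on $\ker\pi$, so $\Prim_\infty A$ is Borel. Given $\phi$, take
the least $l$ for which $\pi_\phi(b_l)$ has rank one, and the first
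$x=a_j$ with $\phi(x^*b_l^2x)>0$. Then
$s(\phi)=\phi(x^*b_l\,\cdot\,b_lx)/\phi(x^*b_l^2x)$ is the state defined
by the range of $\pi_\phi(b_l)$.

(2) For open $U$, let $D^U$ be the set of $J$ for which
$D\cap U\cap P(A)_J$ is not meagre in $P(A)_J$. If $D$ is open, then
$D^U=\kappa(D\cap U)$ is open. The operation commutes with countable
unions, and $(P(A)\setminus D)^U$ is the union of the sets
$\kappa(V)\setminus D^V$ over the members $V\subset U$ of a countable
base. So $D^U$ is Borel for all Borel $D$ and all open $U$.
\end{proof}

\section{The dual groupoid and its class}\label{sec:class}

In this section we define $\delta(A)$ and relate it to the twists used
for Fell algebras. For unit vectors $\xi,\eta$ in an irreducible
representation $\pi$, put $\omega_{\xi,\eta}=(\pi(\cdot)\xi\,|\,\eta)$.
These functionals form the set $\Gamma(A)\subset A^*$. It is a groupoid
with unit space $P(A)$ and product
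$\omega_{\xi,\eta}\omega_{\eta,\zeta}=\omega_{\xi,\zeta}$, and its
quotient by scalar multiplication is $R(A)$.

A \emph{phase} is a weak$^*$-Borel function $p:\Gamma(A)\to\RR/\ZZ$ that
vanishes on $P(A)$ and satisfies $p(e(t)\gamma)=p(\gamma)+t$. For
example, we may take $p(\gamma)=\frac1{2\pi}\arg\gamma(a_j)$, where $j$
is least with $\gamma(a_j)\ne0$. We abbreviate $p(\omega_{\xi,\eta})$ to
$p(\xi,\eta)$. Given equivalent pure states $\phi_0,\phi_1,\phi_2$,
represent them by unit vectors $\xi_0,\xi_1,\xi_2$ in one irreducible
representation, and set
\begin{equation}\label{eq:sigma}
\sigma(\phi_0,\phi_1,\phi_2)
=p(\xi_1,\xi_2)-p(\xi_0,\xi_2)+p(\xi_0,\xi_1).
\end{equation}
This does not depend on the vectors chosen. It is a normalised
$2$-cocycle on $R(A)$, and it is Borel by (B1). The difference of two
phases is a Borel function on $R(A)$, so changing the phase changes
$\sigma$ by a coboundary.

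\begin{defn}
Let $\tilde\sigma$ be the lift of $\sigma$ with values in $[0,1)$. The
\emph{Dixmier-Douady class} $\delta(A)\in\HB^3(\widehat A,\ZZ)$ is the
class of the integer-valued cocycle $\delta=d\tilde\sigma$. We also
write $\delta(A)$ for its images in $H^3(\widehat A,\ZZ)$ and
$\Hgen^3(\widehat A,\ZZ)$.
\end{defn}

Thus $\delta(A)$ is the Bockstein image of $[\sigma]$, and is independent
of the phase.

\begin{prop}
If $A$ and $B$ are Morita equivalent, then the induced bijection of
spectra and its inverse have Borel lifts, and $\delta(A)$ corresponds to
$\delta(B)$ in $\HB^3$.
\end{prop}

\begin{proof}
By passing to a linking algebra, we may assume that $B$ is a full
hereditary subalgebra of $A$. Norm-preserving extension embeds
$\Gamma(B)$ in $\Gamma(A)$, and a phase for $A$ restricts to one for $B$.
So the cocycle \eqref{eq:sigma} for $A$ restricts to one for $B$. A
Borel lift of the inverse bijection sends $\phi$ to
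$\phi(x^*\cdot x)/\phi(x^*x)$, where $x$ is the first term of a fixed
dense sequence in $\overline{BA}$ with $\phi(x^*x)>0$.
\end{proof}

\begin{remark}\label{rmk:fell}
Let $D$ be a diagonal in a Fell algebra $A$, and identify the characters
of $D$ with their pure state extensions. Kumjian's twist consists of the
functionals $y(a^*\,\cdot\,)/y(a^*a)^{1/2}$, where $y\in\widehat D$ and
$a$ normalises $D$. Such a functional is $\omega_{\xi_y,\eta}$, with
$\eta$ the unit vector in the direction of $\pi_y(a)\xi_y$. By
\cite[Proposition~6.3]{AKS}, every pair of equivalent states in
$\widehat D$ arises in this way. So, up to the naming of range and source,
the twist is the restriction of $\Gamma(A)$ to $\widehat D$. The
invariant of \cite{AKS} and the class $\delta(A)$ therefore come from
the same extension. The first measures its failure to split
continuously, and the second its failure to split in a Borel way.
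\end{remark}

\section{A vanishing theorem for invariant cocycles}\label{sec:vanish}

Throughout this section a Polish group $G$ acts continuously by affine
isometries on a separable real Banach space $\Hh$, and $S\subset\Hh$ is a
nonempty invariant open set. The group also acts in a Borel way on a
standard Borel space $X$. We assume that there is a Borel map
\begin{equation}\label{eq:nu}
\nu:X\times S\to G\quad\text{with}\quad\nu(gx,g\xi)=g\,\nu(x,\xi).
\end{equation}
An $n$-\emph{cochain} is a $G$-invariant Borel function
$c:X\times S^{n+1}\to M$. The differential is the alternating sum
obtained by omitting the variables in $S$ one at a time. We call a space
\emph{acyclic} if it is nonempty and its reduced integral singular
homology vanishes.

\begin{defn}
A \emph{window} for an $n$-cochain $c$ is an invariant Borel set
$W\subset X\times S^{n+1}$, together with an element $k\in M$, such that
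for every $x\in X$ the section $W_x$ is open and acyclic, and
$c(x,\cdot)=k$ on a comeagre subset of $W_x$.
\end{defn}

\begin{prop}\label{prop:vanish}
Let $n\ge1$. An $n$-cocycle that has a window is a coboundary.
\end{prop}

\begin{proof}
Let $c$ be the cocycle, and write points of $\Hh^{n+1}$ as
$w=(w^0,\dots,w^n)$. The set $Z_x=\{w\in W_x:c(x,w)\neq k\}$ is meagre
in $\Hh^{n+1}$. Let $F\subset\Hh^{n+1}$ be finite, and put
$F^i=\{w^i:w\in F\}$. We say that $F$ is \emph{small} at $x$ if
\[
\conv F^0\times\dots\times\conv F^n\subset W_x.
\]
We say that $F$ is \emph{generic} at $x$ if, for every
$I\subset\{0,\dots,n\}$ and every choice of $\xi_i\in F^i$ for $i\in I$,
the set
\[
\{(\xi_i)_{i\notin I}:(\xi_0,\dots,\xi_n)\in Z_x\}
\]
is meagre. For $I=\{0,\dots,n\}$ this means that
$(\xi_0,\dots,\xi_n)\notin Z_x$. Both properties are invariant under $G$
and pass to subsets. They are Borel conditions on $x$ and the elements
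of $F$: for genericity this is (B2), and for smallness it follows from
(B4) and the compactness of the product of convex hulls.

\emph{Step 1: extending generic sets.} The empty set is generic. If $F$
is generic, then $F\cup\{v_1,\dots,v_r\}$ is generic for a comeagre set
of $(v_1,\dots,v_r)$. Indeed, there are finitely many requirements to
meet. In each of them, some of the $\xi_i$ come from $F$ and the
remaining $\xi_i$ with $i\in I$ are distinct coordinates of
$(v_1,\dots,v_r)$. Fixing the former gives a meagre section of $Z_x$,
and (B2) applied to that section shows that the requirement holds on a
comeagre set.

\emph{Step 2: filling cycles.} Let $D'_j(x)$ be the free abelian group
on the tuples $(w_0,\dots,w_j)$ whose entries form a small set. Let
$D_j(x)$ be the subgroup generated by those whose entries form a small
generic set. With the usual boundary, and with $\ZZ$ in degree $-1$,
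these are chain complexes.

The complex $D'(x)$ is exact. To see this, cover $W_x$ by the products
of $n+1$ convex open sets that it contains. The singular simplices lying
in members of this cover form an exact augmented complex, because $W_x$
is acyclic. Sending such a simplex to its tuple of vertices is a chain
map to $D'(x)$. Sending a small tuple to the affine simplex it spans is
a right inverse. So $D'(x)$ is a retract of an exact complex.

Now let $z\in D_{j-1}(x)$ be a cycle, and write $z=\partial y$ with
$y\in D'_j(x)$. Let $v_1,\dots,v_r$ be the entries occurring in $y$ and
$z$. Given new points $v'_1,\dots,v'_r$, let $y'$ and $z'$ be the chains
obtained by replacing each $v_l$ by $v'_l$, and define
\[
\Pi(w_0,\dots,w_{j-1})
=\sum_{i=0}^{j-1}(-1)^i(w_0,\dots,w_i,w'_i,\dots,w'_{j-1}).
\]
Then $\partial\Pi z=z'-z$, so $\partial(y'-\Pi z)=z$. All tuples in
$y'-\Pi z$ are small when the $v'_l$ are close enough to the $v_l$. By
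Step~1 they are all generic for a comeagre set of $(v'_1,\dots,v'_r)$.
Hence $D(x)$ is exact.

Moreover, the filling can be chosen as a Borel function of $(x,z)$. List
the entries of $z$ using a fixed Borel linear order. The chain
$y'-\Pi z$ is obtained by substituting these entries and a point of
$(\Hh^{n+1})^r$ into one of countably many formal expressions. Let $T$
be the disjoint union of the spaces $(\Hh^{n+1})^r$, one for each
expression. The condition that a point of $T$ yields a chain in $D_j(x)$
with boundary $z$ is Borel. We have just shown that for each $(x,z)$ it
holds on a nonmeagre subset of $T$. So (B3) applies.

\emph{Step 3: a chain map into $D$.} Let $C_j$ be the free abelian group
on $S^{j+1}$, with $C_{-1}=\ZZ$. We construct chain maps
$f_x:C_j\to D_j(x)$, for $-1\le j\le n$, that are Borel in all
variables, equivariant, and the identity in degree $-1$. Suppose that
this has been done below degree $j$, and let
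$\boldsymbol\xi=(\xi_0,\dots,\xi_j)$. If $\nu(x,\xi_0)=1$, let
$f_x(\boldsymbol\xi)$ be the filling of the cycle
$f_x(\partial\boldsymbol\xi)$ chosen in Step~2. In general, put
$g=\nu(x,\xi_0)$ and
$f_x(\boldsymbol\xi)=g\,f_{g^{-1}x}(g^{-1}\boldsymbol\xi)$.

\emph{Step 4: a chain map out of $D$.} For $0\le j\le n$ define
$\Psi:D_j(x)\to C_j$ by
\[
\Psi(w_0,\dots,w_j)=\sum_{\tau}\sgn(\tau)\,
\big(w^0_{\tau_0},w^1_{\tau_1},\dots,w^j_{\tau_j}\big),
\]
where $\tau$ runs over the permutations of $\{0,\dots,j\}$ and
$\tau_i=\min\{\tau(0),\dots,\tau(i)\}$. This is barycentric subdivision,
followed by the map that sends the barycentre of an $i$-dimensional face
to the $i$th coordinate of the first vertex of that face. So, with the
identity in degree $-1$, it is an equivariant chain map. When $j=n$,
every tuple in the sum lies in $W_x$ by smallness and outside $Z_x$ by
genericity. So $c(x,\cdot)$ takes the value $k$ on each of them. Since
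$n\ge1$ the signs add up to zero, and therefore
\begin{equation}\label{eq:killed}
c(x,\Psi(\cdot))=0\quad\text{on }D_n(x).
\end{equation}

\emph{Step 5: the primitive.} For $\xi\in S$, let $\xi*(\cdot)$ denote
insertion of $\xi$ as a new first entry. Define $h_x:C_j\to C_{j+1}$
inductively, for $j\le n$, by $h_x=0$ on $C_{-1}$ and
\[
h_x(\boldsymbol\xi)=\xi_0*\big(\boldsymbol\xi-\Psi f_x\boldsymbol\xi
-h_x\partial\boldsymbol\xi\big).
\]
The chain in brackets is a cycle, so
$\partial h_x+h_x\partial=\id-\Psi f_x$. Apply $c(x,\cdot)$ in degree
$n$. By \eqref{eq:killed} and $dc=0$ we get
$c(x,\boldsymbol\xi)=c(x,h_x\partial\boldsymbol\xi)$. Thus $c=db$, where
$b(x,\cdot)=c(x,h_x(\cdot))$ is invariant and Borel.
\end{proof}

The proposition also applies if $X$ can be partitioned into countably
many invariant Borel sets over each of which $c$ has a window. We record
two consequences. The first is needed in Section~\ref{sec:main}; in it,
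$K(\RR,1)$ is the simplicial set whose $n$-simplices are $\RR^{n+1}$
modulo simultaneous translation.

\begin{cor}\label{cor:R}
For every standard Borel space $Y$, the group $\HB^n(Y\times K(\RR,1),M)$
is $\Bor(Y,M)$ for $n=0$, and is zero for $n\ge1$.
\end{cor}

\begin{proof}
Degree zero is clear. Let $G=\RR$ act by translation on $S=\Hh=\RR$ and
trivially on $X=Y$, and put $\nu(y,\xi)=\xi$. An $n$-cochain is a Borel
function of $y$ and $(\xi_1-\xi_0,\dots,\xi_n-\xi_0)\in\RR^n$. For each
$y$ it is constant on a comeagre subset of some open box with rational
corners. By (B2) we can partition $Y$ into countably many Borel sets on
which the box and the constant are fixed. The preimage of the box in
$\RR^{n+1}$ is convex, and so gives a window.
\end{proof}

\begin{example}\label{ex:banach}
Let $\Hh$ be a separable Banach space that is continuously and densely
included in $\RR^\NN$, such as $\ell^2$ or $c_0$. Then
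$\Hgen^n(\RR^\NN/\Hh,M)=0$ for all $n\ge1$. To see this, take $G=S=\Hh$
and $X=\RR^\NN$, with $g(x,\xi)=(x-g,\xi+g)$ and $\nu(x,\xi)=\xi$. Our
cochains are the Borel cochains of the coset relation, evaluated at
$(x+\xi_0,\dots,x+\xi_n)$. Extend a cocycle by zero over the meagre set
where it is undefined. As a function of
$(x+\xi_0,\xi_1-\xi_0,\dots,\xi_n-\xi_0)\in\RR^\NN\times\Hh^n$, it is
constant on a comeagre subset of some nonempty open set
$U_0\times\dots\times U_n$ with convex factors. The corresponding sets
$W_x$ are convex, and they are nonempty because $\Hh$ is dense. By (B2)
they form a window over a saturated comeagre Borel set of $x$.
\end{example}

\section{The cohomology of the dual groupoid}\label{sec:gamma}

We now show that cochains on $\Gamma(A)$ have windows. Put
$Y=\Prim_\infty A$. Adjoining a unit changes neither $Y$ nor the states
and representations lying over it, so in this section we assume that $A$
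is unital. Let $\Hh=\ell^2(\NN)$, with standard basis $(e_l)$, and put
\[
S=\Hh\setminus\{0\},\qquad G=U(\Hh),\qquad
X=\{\pi\in\Irr(A):\ker\pi\in Y\}.
\]
Let $\nu(\pi,\xi)$ be the unitary that carries $(e_l)$ to the basis
obtained from the vectors $\pi(a_j)\xi$ by the Gram-Schmidt process.
Then \eqref{eq:nu} holds. For $J\in Y$, the set $X_J$ of representations
with kernel $J$ is a $G_\delta$ in $\Irr(A)$.

Each $\pi\in X$ amplifies to an irreducible representation of $M_m(A)$ on
$\Hh^m$. So a nonzero $\xi=(\xi^1,\dots,\xi^m)\in\Hh^m$ defines a pure
state $q_m(\pi,\xi)$ of $M_m(A)$. Two pairs define the same state
exactly when they differ by an element of $G$ and a positive scalar.

\begin{lemma}\label{lem:open}
For $J\in Y$, the map
\[
q_m:X_J\times(\Hh^m\setminus\{0\})\to P(M_m(A))_{M_m(J)}
\]
is a continuous open surjection.
\end{lemma}

\begin{proof}
Continuity and surjectivity are clear. For openness it suffices to lift
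convergent sequences. Suppose that $q_m(\rho_j,\eta_j)\to q_m(\pi,\xi)$,
where we may assume that $\xi$ and the $\eta_j$ are unit vectors. Then
\begin{equation}\label{eq:gram}
(\rho_j(a)\eta_j^r\,|\,\eta_j^s)\to(\pi(a)\xi^r\,|\,\xi^s)
\quad\text{for all $a,r,s$.}
\end{equation}
Choose $i$ with $\xi^i\ne0$. By Kadison's transitivity theorem there are
$b_l\in A$ with $\pi(b_l)\xi^i=e_l$. By \eqref{eq:gram}, the Gram matrix
of the vectors $\rho_j(b_l)\eta_j^i$ converges entrywise to the identity
as $j\to\infty$. Orthonormalising initial segments of slowly increasing
length, we obtain unitaries $u_j$ with
$\|u_je_l-\rho_j(b_l)\eta_j^i\|\to0$ for each $l$. Now \eqref{eq:gram}
gives
\[
(u_j^*\rho_j(a)u_je_l\,|\,e_t)\to(\pi(a)e_l\,|\,e_t),\qquad
(u_j^*\eta_j^r\,|\,e_l)\to(\xi^r\,|\,e_l),
\]
and $\|\eta_j^r\|\to\|\xi^r\|$. Pointwise weak convergence of
representations to a representation implies pointwise strong
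convergence. So $(u_j^*\rho_ju_j,u_j^*\eta_j)\to(\pi,\xi)$, as required.
\end{proof}

For a convex weak$^*$-open subset $V$ of the state space of $M_m(A)$,
and for $\pi\in X$, define
\[
W_V(\pi)=\{\xi\in\Hh^m\setminus\{0\}:q_m(\pi,\xi)\in V\}.
\]
The next lemma is where the absence of compact operators is used.

\begin{lemma}\label{lem:acyclic}
The set $W_V(\pi)$ is open, and it is either empty or acyclic.
\end{lemma}

\begin{proof}
Openness is clear. We show that every nonempty compact set
$L\subset W_V(\pi)$ can be contracted to a point within $W_V(\pi)$.
After a radial deformation we may assume that $L$ consists of unit
vectors. Fix $\zeta\in L$. The image of $M_m(A)$ contains no nonzero
compact operator. So Glimm's lemma \cite[Lemma~1.4.11]{BO} provides an
orthonormal sequence $(\eta_l)$ in $\Hh^m$ with
$\omega_{\eta_l}\to\omega_\zeta$ in the weak$^*$ topology. For
$\xi\in L$ and $t\in[0,\pi/2]$, put
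$\xi_{t,l}=(\cos t)\xi+(\sin t)\eta_l$. Since $\eta_l\to0$ weakly and
$L$ is compact, we have $\|\xi_{t,l}\|\to1$, and for each $b\in M_m(A)$,
\[
\omega_{\xi_{t,l}}(b)\to(\cos^2t)\,\omega_\xi(b)+(\sin^2t)\,\omega_\zeta(b).
\]
Both limits are uniform in $\xi$ and $t$. The limiting states form a
compact subset of $V$, because $V$ is convex. So for large $l$ all the
$\xi_{t,l}$ lie in $W_V(\pi)$, and they give a contraction of $L$ to
$\eta_l$.
\end{proof}

Let $R$ be the Borel simplicial set of tuples of equivalent pure states
lying over $Y$. For thin $N$, let $R_N$ be the part of $R$ outside $N$.
In the notation of the appendix, an $n$-simplex of $R[\sigma]$ is a pair
$(\boldsymbol\phi,a)$, where $\boldsymbol\phi\in R_n$ and $a$ is a
$\TT$-valued $1$-cochain on $\Delta^n$ whose coboundary is the cocycle
that $\sigma$ induces there. For unit vectors $\xi_i$, consider the map
\begin{equation}\label{eq:nerve}
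(\pi,\xi_0,\dots,\xi_n)\mapsto
\big((\omega_{\xi_i})_i,\,(p(\xi_i,\xi_j))_{i<j}\big)\in R[\sigma]_n.
\end{equation}
It is Borel and simplicial. It is onto, because any two solutions $a$
differ by a coboundary, which can be absorbed by multiplying the $\xi_i$
by scalars. Its fibres are the $G$-orbits: if two tuples have the same
image, an intertwiner matching the vectors $\xi_0$ matches each $\xi_i$
up to a scalar, and equality of the phases $p(\xi_0,\xi_i)$ forces that
scalar to be $1$. So $R[\sigma]$ is the nerve of $\Gamma(A)$ over $Y$.
By (B1), its Borel cochains are the invariant Borel functions of
$(\pi,\xi_0,\dots,\xi_n)$.

\begin{prop}\label{prop:gamma}
The group $\varinjlim_N\HB^n(R_N[\sigma],M)$ is zero for $n\ge1$. For
$n=0$, composition with $\kappa$ identifies it with $\Bor(Y,M)$.
\end{prop}

\begin{proof}
Let $c$ be an $n$-cocycle on $R_N[\sigma]$, and extend it by zero to a
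cocycle on $R[\sigma]$. Using \eqref{eq:nerve} and normalising each
vector, regard $c$ as a cocycle on $X\times S^{n+1}$ in the sense of
Section~\ref{sec:vanish}. Put $m=n+1$. Let $O$ be the open set of states
of $M_m(A)$ that are nonzero on every diagonal matrix unit, and let
$\Vv$ be a countable base for $O$ consisting of convex open sets. Then
$W_V(\pi)\subset S^{n+1}$ for $V\in\Vv$. For $V\in\Vv$ and $k\in M$, let
$X_{V,k}$ be the set of $\pi\in X$ such that $W_V(\pi)$ is nonempty and
$c(\pi,\cdot)=k$ on a comeagre subset of it. This set is invariant, and
it is Borel by (B2). By Lemma~\ref{lem:acyclic}, $c$ has a window over
$X_{V,k}$.

Fix $J\in Y$. We claim that $X_{V,k}\cap X_J$ is comeagre in $X_J$ for
some $V$ and $k$. Put $P_J=P(M_m(A))_{M_m(J)}$. The function $c$ is
constant on the fibres of $q_m$, so by (B1) it defines a Borel function
on $O\cap P_J$. This is a nonempty Polish space and $M$ is countable.
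Hence there are $V\in\Vv$ and $k\in M$ such that $V\cap P_J$ is nonempty
and the function equals $k$ on a comeagre subset of it. By
Lemma~\ref{lem:open} and (B2), for a comeagre set of $\pi\in X_J$ we
have $c(\pi,\cdot)=k$ on a comeagre subset of $W_V(\pi)$. Finally,
$W_V(\pi)$ is nonempty for every $\pi\in X_J$, because the vector states
of a faithful irreducible representation of $M_m(A/J)$ are dense in its
pure states \cite[3.4.1]{Dix}. This proves the claim.

Let $X'$ be the union of the $X_{V,k}$, and let $N'$ be the set of
vector states of representations in $X\setminus X'$. Then $N'$ is
saturated, and it is Borel by (B1). The claim, together with
Lemma~\ref{lem:open} for $m=1$, shows that $N'$ is thin. If $n\ge1$,
partition $X'$ into countably many invariant Borel sets, each contained
in some $X_{V,k}$, and apply Proposition~\ref{prop:vanish} to each.
Restricting the resulting primitive to unit vectors shows that $c$ is a
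coboundary on $R_{N\cup N'}[\sigma]$.

If $n=0$, then $c$ is a Borel function on pure states that is constant
on classes. By the claim and Lemma~\ref{lem:open}, it takes a single
value $k(J)$ on a comeagre subset of each $P(A)_J$. The function
$J\mapsto k(J)$ is Borel by Lemma~\ref{lem:basic}(2), and $c$ agrees
with $k\circ\kappa$ off a thin set. This function is unique, since a
thin set contains no fibre of $\kappa$.
\end{proof}

\section{The cohomology of the spectrum}\label{sec:main}

To pass from $\Gamma(A)$ to $R(A)$ we use the double complex of the
appendix twice. Let $K=K(\ZZ,3)$ be the simplicial set whose
$n$-simplices are the normalised integer $3$-cocycles on $\Delta^n$, and
let $\iota$ be its tautological $3$-cocycle. The cocycle
$\delta=d\tilde\sigma$ defines a Borel simplicial map $\chi:R\to K$ with
$\chi^*\iota=\delta$. By Lemma~\ref{lem:countable},
$\HB^n(Y\times K,M)=\Bor(Y,H^n(K,M))$. Pulling back along
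$(\kappa,\chi):R\to Y\times K$, and extending by zero over the remaining
pure states, we obtain a homomorphism
\begin{equation}\label{eq:main}
\Bor\big(\Prim_\infty A,\,H^n(K(\ZZ,3),M)\big)\to H^n(\widehat A,M).
\end{equation}

\begin{thm}\label{thm:main}
Let $A$ be a separable $C^*$-algebra and $M$ a countable abelian group.
Then \eqref{eq:main} is an isomorphism for every $n\ge1$. In particular,
$H^1(\widehat A,M)=H^2(\widehat A,M)=0$, and
$f\mapsto(f\circ\kappa)\,\delta(A)$ is an isomorphism of
$\Bor(\Prim_\infty A,\ZZ)$ onto $H^3(\widehat A,\ZZ)$.
\end{thm}

\begin{proof}
Over the complement of $Y$, the map $s$ of Lemma~\ref{lem:basic}(1)
shows that cohomology vanishes in positive degrees: a cocycle $c$ has
the primitive $c(s(\phi_0),\phi_0,\dots,\phi_{n-1})$. So it suffices to
prove that the cochain map
\[
F:\Bor((Y\times K)_\bullet,M)\to\varinjlim_N\Bor((R_N)_\bullet,M)
\]
induced by $(\kappa,\chi)$ is an isomorphism on cohomology.

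We first compute the cohomology of $R_N[\delta]$. A simplex is a pair
$(\boldsymbol\phi,\beta)$ in which $\beta$ is an integer $2$-cochain
with $d\beta=d\tilde\sigma$. So $\theta=\tilde\sigma-\beta$ is a
normalised real $2$-cocycle on $R_N[\delta]$. By Corollary~\ref{cor:R}
and Proposition~\ref{prop:dress},
\[
\HB^*(R_N[\delta],M)\cong\HB^*(R_N[\delta][\theta],M),
\]
naturally in $N$. A simplex of $R_N[\delta][\theta]$ is a triple
$(\boldsymbol\phi,\beta,\alpha)$ with $\alpha$ a real $1$-cochain and
$d\alpha=\tilde\sigma-\beta$. Here $\beta$ is determined by the other
two entries, and the only condition on these is that $d\alpha=\sigma$
modulo $\ZZ$. Splitting $\alpha$ into its fractional and integer parts
gives an isomorphism of Borel simplicial sets
\[
R_N[\delta][\theta]\cong R_N[\sigma]\times C^1(\Delta^\bullet,\ZZ).
\]
The second factor is countable and simplicially contractible. So
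Proposition~\ref{prop:gamma} shows that
$\varinjlim_N\HB^n(R_N[\delta],M)$ vanishes for $n\ge1$. In degree zero
it consists of the functions that are constant on classes, modulo thin
sets, and so is $\Bor(Y,M)$.

On the other hand, $(Y\times K)[\iota]=Y\times C^2(\Delta^\bullet,\ZZ)$,
and the second factor is again contractible. Hence the natural map
\begin{equation}\label{eq:total}
\HB^*((Y\times K)[\iota],M)\to\varinjlim_N\HB^*(R_N[\delta],M)
\end{equation}
is an isomorphism.

We finish with the comparison argument of Zeeman \cite{Zeeman}. The
group $H^q(K(\ZZ,2),M)$ is $M$ for even $q$ and zero for odd $q$. So
Lemma~\ref{lem:countable} allows us to apply
Proposition~\ref{prop:dress} to $(Y\times K,\iota)$ and to each
$(R_N,\delta)$. Let $C_0$ be the double complex for the former, and
$C_1$ the direct limit of those for the latter. Form the mapping cone of
$C_0\to C_1$ in the first direction, which has entries
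$C_0^{p+1,q}\oplus C_1^{p,q}$ for $p\ge-1$ and $q\ge0$. Its total
complex is exact, because \eqref{eq:total} is an isomorphism. In its
spectral sequence, $E_2^{p,q}$ is the $p$th cohomology group of the
mapping cone of $F$ when $q$ is even, and is zero when $q$ is odd.
Suppose that these groups are not all zero, and take the least $p$ with
$E_2^{p,0}\ne0$. Differentials into this term come from columns with
smaller $p$, and differentials out of it land in rows with $q<0$. All of
them vanish, so the term survives, which contradicts exactness. Thus $F$
is an isomorphism on cohomology.

The last assertion follows because $K$ is $2$-connected and
$H^3(K,\ZZ)$ is infinite cyclic with generator $\iota$.
\end{proof}

The map \eqref{eq:main} factors through $\HB^n(\widehat A,M)$. So its
domain is also a direct summand of the cohomology defined without
discarding any sets.

\begin{cor}\label{cor:primitive}
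Let $A$ be primitive and antiliminary. Then
\[
\Hgen^n(\widehat A,M)\cong H^n(K(\ZZ,3),M)\quad\text{for all $n\ge0$,}
\]
and $\delta(A)$ generates $\Hgen^3(\widehat A,\ZZ)\cong\ZZ$.
\end{cor}

\begin{proof}
The fibre $P(A)_0$ is a dense $G_\delta$ in $P(A)$. So
$\Hgen^*(\widehat A,M)$ is the cohomology of this fibre modulo thin
sets. The map $F$ above splits as a direct sum according to the
partition of $Y$ into $\{0\}$ and its complement, and the corollary is
the statement for the first summand.
\end{proof}

The corollary applies to every simple $C^*$-algebra that is not
elementary. It also applies to the full $C^*$-algebra of the free group
on two generators, which is primitive and has no nontrivial projections
\cite{Choi}.

We next characterise type~I algebras. For $k\ge1$, a \emph{coherent
system of multiplicity $k$} is a Borel map $u$ that assigns to each pair
of equivalent $\pi,\rho\in\Irr(A)$ a unitary $u(\pi,\rho)$ on
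$\Hh_\pi\otimes\CC^k$, such that
\[
u(\pi,\rho)(\rho(a)\otimes1)=(\pi(a)\otimes1)u(\pi,\rho)
\quad\text{and}\quad
u(\pi,\rho)u(\rho,\tau)=u(\pi,\tau).
\]

\begin{thm}\label{thm:typeI}
For a separable $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is of type~I;
\item $\HB^3(\widehat A,\ZZ)=0$;
\item $\delta(A)=0$ in $\HB^3(\widehat A,\ZZ)$;
\item $\delta(A)$ has finite order in $\HB^3(\widehat A,\ZZ)$;
\item $A$ has a coherent system of multiplicity one;
\item $A$ has a coherent system of some finite multiplicity.
\end{enumerate}
\end{thm}

\begin{proof}
If $A$ is of type~I, then the map $s$ of Lemma~\ref{lem:basic}(1) is
defined on all of $P(A)$, and (2) follows as in the proof of
Theorem~\ref{thm:main}. Clearly (2) implies (3), and (3) implies (4). If
$A$ is not of type~I, then $\Prim_\infty A$ is nonempty, and $\delta(A)$
has infinite order by Theorem~\ref{thm:main}. So (4) implies (1).

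Assume (1). For $\pi\in\Irr(A)$, let $\phi$ be the vector state of the
first basis vector. Let $t(\pi)$ be the unique unitary intertwining
$\pi_{s(\phi)}$ with $\pi$ whose first nonzero matrix entry, in a fixed
enumeration, is positive. The map $t$ has Borel graph, and
$u(\pi,\rho)=t(\pi)t(\rho)^*$ is a coherent system. So (1) implies (5),
which implies (6).

Finally, let $u$ be a coherent system of multiplicity $k$. For
equivalent $\phi$ and $\psi$, let $v(\phi,\psi)$ be the unique unitary
intertwining $\pi_\psi$ with $\pi_\phi$ for which
$p(\xi_\phi,v(\phi,\psi)\xi_\psi)=0$. Then $v$ is Borel, and
\eqref{eq:sigma} gives
\[
v(\phi_0,\phi_1)v(\phi_1,\phi_2)
=e(\sigma(\phi_0,\phi_1,\phi_2))\,v(\phi_0,\phi_2).
\]
By Schur's lemma, $u(\pi_\phi,\pi_\psi)=v(\phi,\psi)\otimes w(\phi,\psi)$
for a Borel map $w$ into $U(k)$. Since $u$ is multiplicative,
\[
w(\phi_0,\phi_1)w(\phi_1,\phi_2)
=e(-\sigma(\phi_0,\phi_1,\phi_2))\,w(\phi_0,\phi_2).
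\]
Taking determinants shows that $k\sigma$ is a Borel coboundary, so
$k\delta(A)=0$. Thus (6) implies (4).
\end{proof}

Applied to group $C^*$-algebras, the theorem characterises the
second-countable locally compact groups of type~I in the same way.

In the classical theory, every $\TT$-valued $2$-cocycle is determined up
to coboundaries by its class in $H^3$. Here we obtain the following
description.

\begin{cor}\label{cor:twists}
For every separable $C^*$-algebra $A$,
\[
H^2(\widehat A,\TT)\cong\Bor(\Prim_\infty A,\ZZ)\oplus H^2(\widehat A,\RR).
\]
In particular, this group is torsion-free. If $A$ is simple and not
elementary, its quotient by its maximal divisible subgroup is infinite
cyclic, and is generated by the class of $\Gamma(A)$.
\end{cor}

\begin{proof}
Since $\RR\to\TT$ has a Borel section, there is an exact sequence
\[
H^2(\widehat A,\ZZ)\to H^2(\widehat A,\RR)\to H^2(\widehat A,\TT)
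\to H^3(\widehat A,\ZZ).
\]
By Theorem~\ref{thm:main}, the first group is zero, and the last map is
split by $(f\circ\kappa)\delta(A)\mapsto[(f\circ\kappa)\sigma]$. The
remaining statements hold because $H^2(\widehat A,\RR)$ is a real vector
space.
\end{proof}

Let $E$ and $E'$ be Borel equivalence relations on Polish spaces $Z$ and
$Z'$. A \emph{generic isomorphism} from $Z/E$ to $Z'/E'$ is a bijection
between the quotients of saturated comeagre Borel sets, such that it and
its inverse have Borel lifts and carry saturated meagre Borel sets to
meagre sets. It induces an isomorphism on $\Hgen^*$.

\begin{cor}\label{cor:degree}
Let $A$, $B$ and $C$ be primitive and antiliminary.
\begin{enumerate}
\item Every generic isomorphism $f:\widehat A\to\widehat B$ satisfies
$f^*\delta(B)=\pm\delta(A)$ in $\Hgen^3(\widehat A,\ZZ)$. We call the
sign the degree of $f$.
\item The bijection of $\widehat A$ induced by a conjugate-linear
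$*$-automorphism has degree $-1$. So it is not the square of a generic
automorphism.
\item The spectrum $\widehat A$ is not generically isomorphic to
$\widehat B\times\widehat C$, nor to any quotient $\RR^\NN/\Hh$ as in
Example~\ref{ex:banach}.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Both classes are generators, by Corollary~\ref{cor:primitive}.

(2) Let $\alpha$ be the automorphism. The map
$\gamma\mapsto\overline{\gamma\circ\alpha}$ is an automorphism of the
groupoid $\Gamma(A)$ that conjugates scalars, and it restricts to a
homeomorphism of $P(A)$. So
$p'(\gamma)=-p(\overline{\gamma\circ\alpha})$ is a phase, and the
pullback of the cocycle of $p$ is minus the cocycle of $p'$. Degrees
multiply under composition, so a square has degree $1$.

(3) Example~\ref{ex:banach} deals with the quotients $\RR^\NN/\Hh$. For
the product, it suffices to show that the pullbacks of $\delta(B)$ and
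$\delta(C)$ are linearly independent. Suppose that their combination
with integer coefficients $r$ and $t$ is a coboundary off a saturated
meagre Borel set $N\subset P(B)\times P(C)$. By (B2), there is a
$\psi\in P(C)$ over which the section of $N$ is meagre. Restricting to
$P(B)\times\{\psi\}$ gives $r\delta(B)=0$ in $\Hgen^3(\widehat B,\ZZ)$,
so $r=0$. By symmetry, $t=0$.
\end{proof}

\begin{remark}\label{rmk:real}
We do not know whether $H^2(\widehat A,\RR)$ is always zero. If it is,
then Corollary~\ref{cor:twists} says that Borel twists over $\widehat A$
are classified, modulo thin sets, by $H^3(\widehat A,\ZZ)$, exactly as
in \cite{DD}. Our method does not decide this, because a real cochain
need not be generically constant on any open set.
\end{remark}

\appendix
\section{A double complex for Borel fibrations}

We need a version of the Serre spectral sequence in which all cochains
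are Borel. The double complex below is a variant of that of Dress
\cite{Dress}. We give the details in order to check that no choices
destroy measurability.

Let $\Lambda$ be a Polish abelian group and $m\ge1$. Write
$C^m(\Delta^n,\Lambda)$ for the group of normalised $m$-cochains on the
standard $n$-simplex, and $K(\Lambda,m)_n$ for the subgroup of cocycles.
As $n$ varies these form Borel simplicial sets. The simplicial set
$C^m(\Delta^\bullet,\ZZ)$ is a contractible Kan complex, and $K(\ZZ,m)$
is the usual Eilenberg-Mac\,Lane complex \cite[\S23]{May}, whose
homology groups are finitely generated.

\begin{lemma}\label{lem:countable}
Let $L$ be a countable simplicial set with finitely generated homology
groups, and let $Y$ be a standard Borel space. Then evaluation at points
of $Y$ gives an isomorphism $\HB^q(Y\times L,M)\cong\Bor(Y,H^q(L,M))$.
\end{lemma}

\begin{proof}
The chain complex $C(L)$ is homotopy equivalent to a complex $C'$ of
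finitely generated free groups. The Borel cochains on $Y\times L$ form
the complex $\Hom(C(L),\Bor(Y,M))$, which is therefore homotopy
equivalent to $\Hom(C',\Bor(Y,M))=\Bor(Y,\Hom(C',M))$. The functor
$\Bor(Y,\cdot)$ is exact on countable groups.
\end{proof}

Let $X$ be a Borel simplicial set and $\gamma:X_{m+1}\to\Lambda$ a
normalised Borel cocycle. Each $x\in X_n$ pulls $\gamma$ back to a
cocycle $x^*\gamma$ on $\Delta^n$. We define a Borel simplicial set by
\[
X[\gamma]_n=\{(x,\beta)\in X_n\times C^m(\Delta^n,\Lambda):
d\beta=x^*\gamma\}.
\]

\begin{prop}\label{prop:dress}
Suppose that there are countable abelian groups $M_q$ and isomorphisms
\[
\HB^q(Y\times K(\Lambda,m),M)\cong\Bor(Y,M_q)
\]
that are natural in the standard Borel space $Y$. Then there is a
first-quadrant double complex $C^{p,q}$ whose total cohomology is
$\HB^*(X[\gamma],M)$, and whose $q$th cohomology in the second direction
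is the complex $\Bor(X_\bullet,M_q)$. The double complex and both
identifications are natural in $(X,\gamma)$.
\end{prop}

\begin{proof}
For $x\in X_{p+q+1}$, call the face spanned by the vertices $0,\dots,p$
the front face, and the face spanned by the remaining $q+1$ vertices the
back face. Put
\[
Z_{p,q}=\{(x,\beta):x\in X_{p+q+1},\
(\text{back face of }x,\beta)\in X[\gamma]_q\}.
\]
Operating on front and back vertices separately makes $Z$ a Borel
bisimplicial set. Let $C^{p,q}=\Bor(Z_{p,q},M)$.

Fix $q$, and augment $Z_{\bullet,q}$ by $Z_{-1,q}=X[\gamma]_q$. Repeating
the first back vertex, and regarding the new copy as the last front
vertex, is a Borel extra degeneracy. So the augmented rows of $C$ are
exact, and the total cohomology is $\HB^*(X[\gamma],M)$.

Now fix $p$. Let $Q$ be the simplicial set $q\mapsto X_{p+q+1}$, with
operators acting on the back vertices. For $x\in Q_q$, define a cochain
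on $\Delta^q$ by
\[
\beta_x(i_0,\dots,i_m)=x^*\gamma(p,\,p+1+i_0,\dots,p+1+i_m).
\]
The cocycle identity says that $(x,\beta_x)\in Z_{p,q}$. So
$(x,\beta)\mapsto(x,\beta-\beta_x)$ is a Borel simplicial isomorphism
$Z_{p,\bullet}\cong Q\times K(\Lambda,m)$. The front face map from $Q$
to the constant simplicial set $X_p$ is a Borel homotopy equivalence.
Its inverse repeats the vertex $p$, and the homotopy collapses initial
segments of the back vertices onto $p$. We obtain mutually inverse Borel
homotopy equivalences
\[
j_p:X_p\times K(\Lambda,m)\to Z_{p,\bullet},\qquad
r_p:Z_{p,\bullet}\to X_p\times K(\Lambda,m),
\]
where $j_p(x,\beta)=(s_p^{q+1}x,\beta)$ and
$r_p(x,\beta)=(\text{front face of }x,\,\beta-\beta_x)$. Hence the $q$th
cohomology of the $p$th column is $\Bor(X_p,M_q)$.

It remains to identify the horizontal differential. Let $d_i$ delete the
$i$th front vertex. In the simplex $x'=d_is_p^{q+1}x$ all back vertices
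coincide. Since $m\ge1$ and $\gamma$ is normalised, $\beta_{x'}=0$.
Therefore $r_{p-1}\circ d_i\circ j_p=d_i\times\id$, and by naturality in
$Y$ the induced differential is that of $\Bor(X_\bullet,M_q)$. All the
maps used are natural in $(X,\gamma)$.
\end{proof}

\end{document}
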